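\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\dmu}{\,d\mu}
\newcommand{\E}{\mathrm{e}}
\newcommand{\BMO}{\mathrm{BMO}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[John--Nirenberg lemmas from a single covering]{John--Nirenberg lemmas from a single covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 42B35}

\begin{document}

\begin{abstract}
We give a short proof of the weak $L^p$ estimate for the John--Nirenberg space
$JN_p$ in a doubling metric measure space. It uses one Vitali covering, taken at
an extremal level, and needs no nested decompositions, maximal inequalities or
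iteration.
\end{abstract}

\maketitle

\section{Introduction}

The paper \cite{JN} of John and Nirenberg contains two self-improvement results.
The first gives exponential integrability for functions in $\BMO$. The second
says that a function on a cube lies in weak $L^p$ as soon as its mean
oscillations over disjoint subcubes satisfy an $\ell^p$ summability condition,
now called $JN_p$. Aalto, Berkovits, Kansanen (Maasalo) and Yue \cite{ABKY}
extended the second result to doubling metric measure spaces. In this note we
prove their theorem, under the same hypotheses, in about a page.

The proof in \cite{ABKY} builds Calder\'on--Zygmund balls at many levels at once,
in such a way that consecutive generations are nested. It then sorts the balls of
each generation among those of the previous one and iterates the resulting
good-$\lambda$ inequality. Berkovits, Kinnunen and Martell \cite{BKM} obtain the
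weak $L^p$ estimate from an abstract good-$\lambda$ theorem, and Myyryl\"ainen
\cite{My} proves a median version by nested decompositions, a sharp maximal
function and induction. For the related generalized Poincar\'e inequalities,
Lerner and P\'erez \cite{LP} replace good-$\lambda$ inequalities by
rearrangements. On Euclidean cubes, Milman \cite{Mi} gives a short proof which
combines rearrangements, a condition of Garsia and Rodemich \cite{GR}, and a
covering argument of Bennett, DeVore and Sharpley \cite{BDS}.

Milman's argument is the closest to ours in spirit, since it estimates the
integral of the excess $(|f|-t)_+$. That such integrals characterize weak $L^p$
goes back to O'Neil; see \cite[Corollary 1]{Mi}. In a metric space the difficulty
is that the covering balls leave the given ball $B$. For instance, Aalto
\cite{Aa} bounds the excess of a $\BMO$ function on $B$ by the measure of a level
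set in $3B$. Our observation is that the difficulty disappears when the excess is
integrated over the union of the balls centered in $B$ on which the mean exceeds
$t$. This one quantity controls the distribution function, is controlled by the
oscillations over a covering, and in turn controls the size of that covering.
Hence balls from different levels never have to be compared, and it is enough to
cover at one well chosen level.

The remaining ingredients are known. The stopping rule and the use of H\"older's
inequality are those of \cite{ABKY}, where the method is traced to Calder\'on
\cite{Ne}. The union of balls just mentioned is a level set of a local maximal
function of the kind used in \cite{BKM,My}. Choosing an extremal level is a form
of the absorption argument familiar from good-$\lambda$ proofs.

We also show that the argument applies to Euclidean cubes, and that its constant
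is good enough to give the exponential estimate for $\BMO$.

\section{Metric spaces with a doubling measure}

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel regular measure on
$X$. Balls are open and have a specified center and radius, and
$aB(x,r)=B(x,ar)$. We suppose that for some $c_\mu\ge1$,
\[
0<\mu(2B)\le c_\mu\,\mu(B)<\infty
\]
for every ball $B$. In particular, $\mu(5B)\le c_\mu^3\mu(B)$ and
$\mu(11B)\le c_\mu^4\mu(B)$. We write $f_B$ for the mean of $f$ over $B$, and
$a_+=\max\{a,0\}$.

Only two standard facts are needed; both are proved in \cite[Chapter 1]{He}. The
\emph{Vitali covering theorem} states that every family of balls with bounded
radii has a countable disjoint subfamily $\{B_i\}$ such that $\bigcup_i5B_i$
contains all balls of the family. \emph{Lebesgue's differentiation theorem} states
that if $u\in L^1(X)$, then $u_{B(x,r)}\to u(x)$ as $r\to0$ for almost every $x$.

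\section{The second John--Nirenberg inequality in metric spaces}

Fix a ball $B_0=B(x_0,R)$ and exponents $1<p,q<\infty$ with $1/p+1/q=1$. We use
the definition of \cite{ABKY}.

\begin{definition}\label{def}
A countable family of balls $\{B_i\}$ is \emph{admissible} if the $B_i$ are
centered in $B_0$ and contained in $11B_0$, and the balls $\frac15B_i$ are
pairwise disjoint. A function $f\in L^1(11B_0)$ is in $JN_p(B_0)$ if there is
$K_f<\infty$ such that every admissible family satisfies
\begin{equation}\label{jn}
\sum_i\mu(B_i)\left(\frac1{\mu(B_i)}\int_{B_i}|f-f_{B_i}|\dmu\right)^p\le K_f^p.
\end{equation}
\end{definition}

Here is the main theorem of \cite{ABKY}, with an explicit constant.

\begin{theorem}\label{main}
If $f\in JN_p(B_0)$, then for every $\lambda>0$,
\[
\mu(\{x\in B_0:|f(x)-f_{B_0}|>\lambda\})
\le\left(\frac{6c_\mu^8\,p\,K_f}{\lambda}\right)^p.
\]
\end{theorem}

We prepare the proof with some notation and one lemma. By H\"older's inequality
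and \eqref{jn}, every admissible family satisfies
\begin{equation}\label{holder}
\sum_i\int_{B_i}|f-f_{B_i}|\dmu\le K_f\Big(\sum_i\mu(B_i)\Big)^{1/q}.
\end{equation}
Let $u=|f-f_{B_0}|$ on $11B_0$ and $u=0$ elsewhere. Since
$|f_{B_0}-f_{11B_0}|$ is at most the mean of $|f-f_{11B_0}|$ over $B_0$,
inequality \eqref{holder} for the single ball $11B_0$ gives
\begin{equation}\label{top}
I:=\int_Xu\dmu\le(1+c_\mu^4)\int_{11B_0}|f-f_{11B_0}|\dmu
\le2c_\mu^8K_f\,\mu(B_0)^{1/q}.
\end{equation}
For $t>0$, let $E_t$ be the union of all balls $B$ centered in $B_0$ with
$u_B>t$, and put
\[
\Phi(t)=\int_{E_t}(u-t)_+\dmu.
\]
The sets $E_t$ are open and decrease with $t$, and $\Phi\le I$.

\begin{lemma}\label{cover}
If $t>I/\mu(B_0)$ and $0<s<t$, then
\[
\Phi(t)\le K_f\left(\frac{c_\mu^3\,\Phi(s)}{t-s}\right)^{1/q}.
\]
\end{lemma}

\begin{proof}
A ball $B$ centered in $B_0$ with radius at least $2R$ contains $B_0$, so
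$u_B\le I/\mu(B_0)<t$. Thus each ball $B$ in the definition of $E_t$ has radius
less than $2R$, and has a last dilate $5^kB$, $k\ge0$, on which the mean of $u$
exceeds $t$. The Vitali covering theorem, applied to these dilates, gives disjoint
balls $B_i$, centered in $B_0$ and of radius less than $2R$, with
\[
E_t\subset\bigcup_i5B_i\qquad\text{and}\qquad u_{5B_i}\le t<u_{B_i}.
\]
In particular, $\{5B_i\}$ is admissible. As
$|f_{5B_i}-f_{B_0}|\le u_{5B_i}\le t$, we have $(u-t)_+\le|f-f_{5B_i}|$ on $5B_i$.
Hence, by \eqref{holder},
\begin{equation}\label{upper}
\Phi(t)\le\sum_i\int_{5B_i}|f-f_{5B_i}|\dmu
\le K_f\Big(c_\mu^3\sum_i\mu(B_i)\Big)^{1/q}.
\end{equation}
On the other hand, the $B_i$ are disjoint subsets of $E_s$ with $u_{B_i}>t$, so
\[
(t-s)\sum_i\mu(B_i)\le\sum_i\int_{B_i}(u-s)\dmu\le\Phi(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Along the levels $t=\lambda/q,\ \lambda/q^2,\ \lambda/q^3,\dots$ the numbers
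$t^{p-1}\Phi(t)$ tend to zero, because $\Phi\le I$. Fix a level $t$ in this
sequence for which
\[
A=t^{p-1}\Phi(t)
\]
is largest. Since $q^{p-1}=(1+\frac1{p-1})^{p-1}\le\E$, comparison with the first
level and with the next level gives
\begin{equation}\label{max}
\lambda^{p-1}\Phi(\lambda/q)\le\E A\qquad\text{and}\qquad
t^{p-1}\Phi(t/q)\le\E A.
\end{equation}
By Lebesgue's differentiation theorem, almost every $x\in B_0$ with
$u(x)>\lambda$ lies in $E_{\lambda/q}$, and at such a point
$u(x)-\lambda/q>\lambda/p$. Therefore
\begin{equation}\label{cheb}
\lambda^p\mu(\{x\in B_0:u(x)>\lambda\})\le p\lambda^{p-1}\Phi(\lambda/q)\le\E pA.
\end{equation}

If $t\le I/\mu(B_0)$, then $A\le I^p\mu(B_0)^{1-p}\le(2c_\mu^8K_f)^p$ by
\eqref{top}. Otherwise we use Lemma \ref{cover} with $s=t/q$, so that $t-s=t/p$.
Multiplying by $t^{p-1}=t^{p/q}$ and using \eqref{max}, we obtain
\[
A\le K_f\big(c_\mu^3\,p\,t^{p-1}\Phi(t/q)\big)^{1/q}
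\le K_f\big(\E pc_\mu^3A\big)^{1/q}.
\]
As $A$ is finite, this means that $A\le(\E pc_\mu^3)^{p-1}K_f^p$. In both cases
$\E pA\le(6c_\mu^8pK_f)^p$, and the theorem follows from \eqref{cheb}.
\end{proof}

\begin{remark}
The balls in Definition \ref{def} may overlap, whereas \cite{BKM,My} work with
disjoint balls. The proof does not depend on this. Suppose that \eqref{jn} is
known only for admissible families of pairwise disjoint balls. Then \eqref{top}
is unchanged, and only the last inequality in \eqref{upper} needs a substitute.

Let $\omega_i$ be the mean of $|f-f_{5B_i}|$ over $5B_i$, and let
$m=\sum_i\mu(B_i)$. For $\tau>0$, the Vitali covering theorem applied to the balls
$5B_i$ with $\omega_i>\tau$, followed by \eqref{jn}, shows that
$\sum_{\omega_i>\tau}\mu(B_i)\le c_\mu^3(K_f/\tau)^p$. Consequently,
\[
\sum_i\mu(5B_i)\,\omega_i
\le c_\mu^3\int_0^\infty\min\{m,\,c_\mu^3(K_f/\tau)^p\}\,d\tau
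=qc_\mu^{6/p}K_f\,(c_\mu^3m)^{1/q}.
\]
So Theorem \ref{main} remains true with $qc_\mu^{6/p}K_f$ in place of $K_f$.
\end{remark}

\section{The case of Euclidean cubes}

The same argument proves the original lemma of John and Nirenberg
\cite[Lemma 3]{JN}. We write $|S|$ for the Lebesgue measure of $S$.

\begin{theorem}
Let $Q_0\subset\mathbb R^n$ be a cube and $f\in L^1(Q_0)$. Suppose that
\[
\sum_i|Q_i|\left(\frac1{|Q_i|}\int_{Q_i}|f-f_{Q_i}|\,dx\right)^p\le K_f^p
\]
for every partition of $Q_0$ into subcubes $Q_i$. Then for every $\lambda>0$,
\[
|\{x\in Q_0:|f(x)-f_{Q_0}|>\lambda\}|
\le\left(\frac{2^n\E\,p\,K_f}{\lambda}\right)^p.
\]
\end{theorem}

\begin{proof}
Finitely many disjoint dyadic subcubes of $Q_0$ can be completed to a partition,
so \eqref{holder} holds for every disjoint family of dyadic subcubes. Let
$u=|f-f_{Q_0}|$, so that $I=\int_{Q_0}u\,dx\le K_f|Q_0|^{1/q}$. Let $E_t$ be the
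union of the dyadic subcubes $Q$ with $u_Q>t$, and define $\Phi$ as before.

If $t>I/|Q_0|$, the maximal dyadic cubes $Q_i$ with $u_{Q_i}>t$ are proper
subcubes of $Q_0$. Let $P_j$ be the maximal cubes among their parents. The $P_j$
are disjoint, cover $E_t$, and satisfy $u_{P_j}\le t$ and
$\sum_j|P_j|\le2^n\sum_i|Q_i|$. With $P_j$ in the role of $5B_i$ and $Q_i$ in the
role of $B_i$, we obtain Lemma \ref{cover} with $2^n$ in place of $c_\mu^3$. The
proof of Theorem \ref{main} now gives $A\le K_f^p$ in the first case and
$A\le(2^n\E p)^{p-1}K_f^p$ in the second, and \eqref{cheb} yields the claim.
\end{proof}

\section{The John--Nirenberg inequality for BMO}

We return to the metric setting. A function $f$, integrable on balls, belongs to
$\BMO(X)$ if
\[
\|f\|_\sharp=\sup_B\frac1{\mu(B)}\int_B|f-f_B|\dmu<\infty.
\]
The constant in Theorem \ref{main} has order $p^p$, as does the one in \cite{My}.
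The exponential estimate, which is proved separately in \cite{ABKY}, therefore
follows by the usual optimization in $p$.

\begin{theorem}
Let $f\in\BMO(X)$ with $\|f\|_\sharp>0$. For every ball $B_0$ and every
$\lambda>0$,
\[
\mu(\{x\in B_0:|f(x)-f_{B_0}|>\lambda\})
\le\E c_\mu^7\,\mu(B_0)\exp\left(-\frac{\lambda}{6\E c_\mu^8\|f\|_\sharp}\right).
\]
\end{theorem}

\begin{proof}
Put $p=\lambda/(6\E c_\mu^8\|f\|_\sharp)$. If $p\le1$, the right-hand side is at
least $\mu(B_0)$. Let $p>1$. Every admissible family satisfies
\[
\sum_i\mu(B_i)\le c_\mu^3\sum_i\mu(\tfrac15B_i)\le c_\mu^3\mu(11B_0)
\le c_\mu^7\mu(B_0).
\]
Hence \eqref{jn} holds with $K_f^p=c_\mu^7\mu(B_0)\|f\|_\sharp^p$, and Theorem
\ref{main} bounds the left-hand side by $c_\mu^7\mu(B_0)\E^{-p}$.
\end{proof}

\end{document}
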